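\documentclass[a4paper,leqno,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cG{\mathcal G}\def\cM{\mathcal M}
\def\cR{\mathcal R}\def\cS{\mathcal S}
\def\ii{\mathrm i}\def\St{\mathrm{St}}\def\id{\mathrm{id}}
\def\tR{\widetilde R}\def\tg{\widetilde g}\def\Ct{\C(\{t\})}\def\fg{\mathfrak g}
\def\step#1{\par\smallskip\noindent\emph{#1}}

\title{Differential independence of solutions of order $1$ iterative equations, with applications to combinatorics}
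\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a rational function fixing $0$, with $R'(0)$ zero or a root of unity, and with no iterate equal to the identity. Di Vizio, Fernandes and Mishna proved that a Laurent series satisfying $f(R(t))=a(t)f(t)+b(t)$, with $a\ne0$ and $b$ rational, is differentially transcendental unless it solves a linear differential equation of order $1$. We extend their theorem to any finite family of such series, each with its own map $R$ and evaluated at its own algebraic argument. If none of the series is algebraic, then they and all their derivatives are algebraically independent, unless two of the underlying dynamical systems are related in an explicit way. When the multipliers are roots of unity, independence holds over the field of convergent series, for arbitrary convergent arguments.

As an application, the generating functions of B-trees of all orders $\ge3$, the Green function of the Sierpi\'nski graph and an infinite family of series from consecutive pattern avoidance satisfy no joint algebraic differential equation. The proofs use the Stokes phenomenon and the geometry of Julia sets.
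\end{abstract}

\tableofcontents

\section{Introduction}

Counting problems built on a substitution often lead to an equation
\begin{equation}\label{eq:main}
f(R(t))=a(t)f(t)+b(t),\qquad R,a,b\in\C(t),\quad a\ne0 .
\end{equation}
Di Vizio, Fernandes and Mishna \cite{DFM} showed that, apart from very simple cases, a solution satisfies no algebraic differential equation. Their theorem concerns one series at a time. We ask whether series produced by different substitutions can satisfy a joint equation.

A family of series is \emph{differentially independent} over a differential field if the series and all their derivatives are algebraically independent over that field. For one series this is differential transcendence. We first state the main theorem and apply it to the three families of examples in \cite{DFM}. Earlier work and the proofs are discussed in \S\ref{sec:summary}.

\subsection{Differential independence in combinatorics}

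We write $R^n$ for the $n$-th iterate of $R$, $\Ct$ for the field of convergent Laurent series, and $\cM(D)$ for the field of meromorphic functions on $D$. We keep the assumption of \cite{DFM}:
\[
R\in\C(t)\setminus\{0\},\quad R(0)=0,\quad R'(0)\text{ is $0$ or a root of unity},\quad R^n\neq\id\text{ for all }n\ge1. \leqno(\cR)
\]
Under $(\cR)$, the main theorem of \cite{DFM} says that a solution $f\in\C((t))$ of \eqref{eq:main} is differentially transcendental over $\C(t)$ or satisfies $f'=\alpha f+\beta$ with $\alpha,\beta\in\C(t)$.

We call $R$ \emph{superattracting} if $R'(0)=0$. It then has a B\"ottcher function $\tau_R$, a local coordinate at $0$ in which $R$ is a power map. Otherwise we call $R$ \emph{parabolic}. Some iterate of $R$ is then the time one map of a formal vector field $\Psi_R\frac{d}{dt}$ with $\Psi_R\in t^2\C[[t]]$. The \emph{iterative logarithm} $\Psi_R$ is well defined up to a rational factor.

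\begin{defi}\label{def:related}
Let $R,\tR$ satisfy $(\cR)$ and let $g,\tg\in t\C[[t]]$ be nonzero and convergent. The pairs $(R,g)$ and $(\tR,\tg)$ are \emph{related} in the following three cases.
\begin{enumerate}
\item[(a)] Both maps are superattracting, and $(g,\tg)$ takes its values in an irreducible algebraic curve of $\P^1\times\P^1$ which is preperiodic under $(R^p,\tR^q)$ for some $p,q\geq1$.
\item[(b)] Each map is conjugate to a power map or, up to sign, to a Chebyshev polynomial, their degrees are multiplicatively dependent, and $\tau_R(g)^p=c\,\tau_{\tR}(\tg)^q$ for some $p,q\ge1$ and $|c|=1$.
\item[(c)] Both maps are parabolic, and $\Psi_R(g)/g'$ is a rational multiple of $\Psi_{\tR}(\tg)/\tg'$.
\end{enumerate}
\end{defi}

\begin{mainthm}\label{thm:A}
For $1\le i\le m$, let $R_i$ satisfy $(\cR)$, let $f_i\in\C((t))$ be a non-algebraic solution of an equation $f_i(R_i)=a_if_i+b_i$ with $a_i,b_i\in\C(t)$, and let $g_i\in t\C[[t]]$ be a nonzero algebraic series. If no two of the pairs $(R_i,g_i)$ are related, then $f_1(g_1),\dots,f_m(g_m)$ are differentially independent over $\C(t)$, and even over $\cM(\C)$.
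\end{mainthm}

Some condition on the pairs is necessary, since $f(g)$ and $f(R(g))$ are dependent. The theorem shows that it is enough to look at the pairs two at a time. Taking $g_i=t$ and using Lemma~\ref{lem:special}, we get a criterion that is easy to check.

\begin{cor}\label{cor:t}
The series $f_1,\dots,f_m$ of Theorem~\ref{thm:A} are differentially independent as soon as:
\begin{enumerate}
\item any two superattracting $R_i$ have distinct Julia sets or multiplicatively independent degrees;
\item no two parabolic $R_i$ satisfy an identity of germs $R_i^p=R_j^q$ with $p,q\in\Z\setminus\{0\}$.
\end{enumerate}
\end{cor}

All the series below are known to be non-algebraic; see \cite[\S1.1]{DFM} and the references there.

\paragraph{Complete trees.}
Let $\cS\subset\{2,3,\dots\}$ be finite, with at least two elements, and let $R_\cS=\sum_{n\in\cS}t^n$. The generating function of complete $\cS$-trees satisfies $T_\cS(R_\cS)=T_\cS-t$. The B-trees of order $n\ge3$ correspond to $\cS=\{\lceil n/2\rceil,\dots,n\}$.

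The Julia set of $R_\cS$ determines $\cS$. Indeed, it determines the Green function of the basin of $\infty$, hence the coordinate $\varphi(t)\sim t$ at $\infty$ in which $R_\cS$ is a power map. If $d$ and $d-e$ are the two largest elements of $\cS$, then $\varphi=t(1+t^{-e}/d+\cdots)$. This gives $d$, and then $R_\cS=\varphi^{-1}(\varphi^d)$.

\paragraph{Walks on the Sierpi\'nski graph.}
The Green function $G$ of this graph satisfies \eqref{eq:main} with $R=t^2/(4-3t)$. This map is conjugate to $4t^2-3t$, whose critical point escapes. Its Julia set is therefore a Cantor set, whereas that of $R_\cS$ separates $0$ from $\infty$.

\paragraph{Consecutive patterns.}
For $n\ge4$, the enumeration of permutations avoiding the consecutive pattern $1n23\cdots(n-1)$ involves a series $S_n$ which satisfies \eqref{eq:main} with $R=t/(1+t^{n-2})$. These maps are parabolic, and their iterative logarithms have distinct orders at $0$. Corollary~\ref{cor:t} now gives:

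\begin{thm}
The family formed by all the $T_\cS$, by $G$ and by all the $S_n$ is differentially independent over $\cM(\C)$.
\end{thm}

Substitutions give further examples. The series $T_{\{2,3\}}(t^n)$ and $S_4(t^n)$, $n\geq1$, are differentially independent. For the first ones, the preimage under $t^n$ of the Julia set of $t^2+t^3$ lies at distance $((\sqrt5-1)/2)^{1/n}$ from $0$, so Lemma~\ref{lem:special} rules out (a). For the second ones, the series in (c) has order $2n+1$.

\subsection{Earlier work and outline of the proofs}\label{sec:summary}

For a single series, \cite{DFM} treats general $R$ in order $1$, and \cite{ADH} treats shifts, dilations and power maps in any order. For $R=t/(1+t)$, Bostan, Di Vizio and Raschel \cite{BDR} proved that an irrational solution is differentially transcendental over $\Ct$.

For several substitutions, the results we know concern these classical maps. A series satisfying linear Mahler equations in two multiplicatively independent bases is rational \cite{AB,SS}. Algebraic independence in that setting, for equations of any order, is proved in \cite{ADHW,AF}; see \cite{MNS} for nonlinear equations. In Theorem~\ref{thm:A} the maps need not commute, so we cannot use parameterized Galois theory as in \cite{ADHW}. Our arguments are analytic.

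\paragraph{The parabolic case.}
Here the series diverge, and we prove more in \S\ref{sec:parabolic}.

\begin{mainthm}\label{thm:B}
Let $R_i$ and $f_i$ be as in Theorem~\ref{thm:A}, with all the $R_i$ parabolic, and let $g_i\in t\C[[t]]$ be nonzero convergent series. If no two of the pairs $(R_i,g_i)$ are related, then the $f_i(g_i)$ are differentially independent over $\Ct$.
\end{mainthm}

When $a_i(0)\ne0,\infty$, we use multisummation \cite{MR} and a version of \'Ecalle's alien derivations \cite{Ec}; for the shift, multisummability is studied in \cite{BF}. When $a_i(0)\in\{0,\infty\}$, we use a Wronskian and the Phragm\'en--Lindel\"of principle.

\paragraph{The superattracting case.}
Here the series converge. In \S\ref{sec:main} we continue a supposed relation up to a Julia set, and find that two basins share a piece of boundary. If that piece is not smooth, the pairs are related. This step adapts to boundaries of basins the method of Ji and Xie \cite{JX}, which builds on Levin \cite{Le} and Inou \cite{In}; see also \cite{DFG}. If the piece is smooth, we magnify the relation until it can be differentiated with respect to one argument alone. This step borrows from the non-divergence estimates of Dani and Margulis \cite{DM} and the drift argument of Benoist and Quint \cite{BQ}.

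\paragraph{What is not proved.}
We do not treat equations of higher order, and we do not describe the relations that occur between related pairs. We also do not decide whether case (b) is needed when $c$ is not a root of unity.

\section{Technical background}

The letter $C$ denotes positive constants that may change from line to line. If $\deg R\ge2$, then $J_R$ is the Julia set of $R$ and $\mu_R$ is its measure of maximal entropy. If $R$ is superattracting, $\Omega_R$ is the immediate basin of $0$.

In that case a solution of \eqref{eq:main} converges. Indeed, after subtracting a long truncation of $f$ and dividing by a power of $t$, the equation becomes $y=\hat a\,y(R)+\hat b$ with $\hat a,\hat b$ holomorphic and $\hat a(0)=0$, which is a contraction. The formula $f=(f(R)-b)/a$ then extends $f$ meromorphically to $\Omega_R$.

We use the following known results.
\begin{description}
\item[Fatou] (see \cite{EvS}). If $J_R$ is a smooth arc near one of its points, it is a circle or an arc of a circle.
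\item[Levin] (\cite{Le}, as stated in \cite{JX}). Suppose that $R$ is not conjugate to a power, $\pm$Chebyshev or Latt\`es map. Let $\sigma_\nu\to\id$ be univalent maps on a domain meeting $J_R$, with $\sigma_\nu^*\mu_R$ proportional to $\mu_R$. Then $\sigma_\nu=\id$ for large $\nu$.
\item[Eremenko] (\cite{Er}, as stated in \cite{JX}). Let $G$ be rational of degree $\ge2$, and let $\pi$ be meromorphic on $\C$ or $\C^*$ with $\pi\circ G=R\circ\pi$. If $R$ is not a Latt\`es map, then $\pi$ is rational.
\item[Cartan] (\cite[Lecture 11]{BLe}). Let $u$ be holomorphic with $|u|\le1$ on $|z|<2$ and $\max_{|z|\le1}|u|\ge e^{-N}$, where $N\ge1$. Then $\{x\in[-1,1]:|u(x)|\le e^{-L}\}$ has length at most $Ce^{-L/(CN)}$. In particular $\int_{-1}^1\log(1/|u|)\le CN$.
\end{description}

\subsection{Special pairs and invariant graphs}

Let $R,\tR$ be superattracting. We call a pair $(g,\tg)$ of nonconstant meromorphic functions on a domain \emph{special} if it satisfies condition (a) of Definition~\ref{def:related}.

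\begin{lemma}\label{lem:special}
For $n,n'\ge0$, the pair $(g,\tg)$ is special if and only if $(R^n\circ g,\tR^{n'}\circ\tg)$ is. In that case the degrees of $R$ and $\tR$ are multiplicatively dependent, and $g^*\mu_R$ is a rational multiple of $\tg^*\mu_{\tR}$. In particular $g^{-1}(J_R)=\tg^{-1}(J_{\tR})$.
\end{lemma}

\begin{proof}
The map $(R^n,\tR^{n'})$ commutes with $(R^p,\tR^q)$ and is a factor of one of its iterates. This gives the first claim, and reduces the others to the case of an invariant curve. The map induced on its normalization has degree $\deg R^p=\deg\tR^q$. The pull-backs of $\mu_R$ and $\mu_{\tR}$ are integer multiples of its measure of maximal entropy.
\end{proof}

For product maps at repelling points, the next lemma is due to Inou \cite{In} and Ji--Xie \cite{JX}. We follow their construction.

\begin{lemma}\label{lem:graph}
Let $R,\tR$ satisfy $(\cR)$ and have degree $\ge2$. Let $\Theta$ be either $(R,\tR)$, or the map $(x,y)\mapsto(R(x),M(x)y)$ of $\P^1\times\P^N$, with $M\in\mathrm{GL}_{N+1}(\C(t))$. Let $\sigma$ be a holomorphic map from a domain $D\subset\P^1$ to the second factor. Suppose that its graph is $\Theta$-invariant near a parabolic fixed point of $R$ in $D$, or near each of two repelling fixed points in $D$. Then $\sigma$ is algebraic.
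\end{lemma}

\begin{proof}
We may assume that $\sigma$ is not constant. The germs of irreducible non-vertical analytic curves form a one-dimensional complex manifold, with charts given by normalization. Let $X$ be the component containing the germs of the graph. Then $\Theta$ induces a holomorphic map $G:X\to X$, and the first coordinate $\pi$ satisfies $\pi\circ G=R\circ\pi$.

The map $G$ has a parabolic fixed point or two repelling ones. By the Schwarz lemma, $X$ is not hyperbolic. If $X$ is compact we are done, so let $X$ be $\C$ or $\C^*$. The general fibre of $G$ is finite, so $G$ is rational by Picard's theorem. Its fixed points show that it is not an automorphism of $X$. By Eremenko's theorem $\pi$ is rational, and so is the second coordinate when $\Theta=(R,\tR)$.

It remains to extend the map $X\to\P^N$ to the punctures. After squaring $\Theta$, each puncture has a coordinate $w$ in which $G(w)=w^d$, with $d\geq2$. Lift the map to a nowhere vanishing vector $u(w)$ on a small punctured disc. Then
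\[
u(w^d)=\kappa(w)M(\pi(w))u(w),
\]
where $\kappa$ is holomorphic without zeros. Let $m(s)$ be the mean of $\log\|u\|$ on $|w|=e^{-s}$. The mean of $\log|\kappa|$ is affine in $s$, so $m(ds)\le m(s)+Cs$. Since $m$ is convex, its slope is bounded. The map therefore has finite area near the puncture, and extends to it.
\end{proof}

\begin{lemma}\label{lem:repeat}
Let $R,\tR$ be superattracting, and let $p$ be a point that is not preperiodic for $R$. Let $\psi_\nu$ be inverse branches of $R^{n_\nu}$ on a disc $D'$, with $p\in\psi_\nu(D')$ and $\psi_\nu\to p$ uniformly. Let $h$ be univalent near $p$, and let $m_\nu\to\infty$. If $\tR^{m_\nu}\circ h\circ\psi_\nu$ does not depend on $\nu$, then $(\id,h)$ is special.
\end{lemma}

\begin{proof}
Let $H$ be the common map. For large $\nu$, $\phi_\nu=R^{n_1}\circ\psi_\nu$ is a contraction of $D'$, and $H=\tR^{m_\nu-m_1}\circ H\circ\phi_\nu$. The fixed points of the $\phi_\nu$ tend to the non-periodic point $R^{n_1}(p)$, so some $\phi_\nu$ and $\phi_{\nu'}$ have distinct fixed points. Then $\phi_\nu\phi_{\nu'}$ and $\phi_{\nu'}\phi_\nu$ have distinct fixed points too, and they are inverse branches of the same iterate of $R$. Near both points, $H$ conjugates this iterate to the same iterate of $\tR$. Apply Lemmas~\ref{lem:graph} and~\ref{lem:special}.
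\end{proof}

\subsection{Magnifying the boundary of a basin}

Let $R$ be superattracting, and let $D$ be a topological disc meeting $J_R$. A \emph{side of $\Omega_R$ in $D$} is a component of $D\setminus J_R$ contained in $\Omega_R$.

\begin{lemma}\label{lem:zoom}
Let $R,\tR$ be superattracting, and let $U$ be a side of $\Omega_R$ in $D$. Let $h$ be univalent on $D$, and suppose that $h(U)$ is a side of $\Omega_{\tR}$ in $h(D)$. Then there are a non-preperiodic point $p\in D$, a side $U'$ of $\Omega_R$ in a disc $D'$, inverse branches $\psi_\nu:D'\to D$ of iterates of $R$, and integers $m_\nu\to\infty$, such that:
\begin{enumerate}
\item $p\in\psi_\nu(D')$, $\psi_\nu\to p$ uniformly, and $\psi_\nu(U')\subset U$;
\item the maps $h_\nu=\tR^{m_\nu}\circ h\circ\psi_\nu$ are univalent and converge to a univalent map, and $h_\nu(U')$ is a side of $\Omega_{\tR}$ in $h_\nu(D')$;
\item some iterate of $R$ has two inverse branches $\phi,\hat\phi:D'\to D'$, with relatively compact images and distinct fixed points, which map $U'$ into itself.
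\end{enumerate}
\end{lemma}

\begin{proof}
We use the coordinate $1/t$, in which both Julia sets are bounded.

\step{Step 1: harmonic measure.}
Let $\omega$ be the harmonic measure of $\Omega_R$ seen from the fixed point. It has no atoms. It is invariant because $R:\Omega_R\to\Omega_R$ is proper, and ergodic because invariant harmonic functions on $\Omega_R$ are constant. All boundary points are regular, since Julia sets are uniformly perfect.

Let $\varphi\geq0$ be continuous on $\P^1$, and let $H$ be the harmonic function on $\Omega_R$ with boundary values $\varphi$. The harmonic function $x\mapsto\sum_{y\in\Omega_R,\,R(y)=x}H(y)$, with multiplicities, has boundary values at most $\sum_{R(y)=x}\varphi(y)$. At the fixed point it is at least $2\int\varphi\,d\omega$. Hence $2\omega\le R^*\omega$. The conditional measures of $\omega$ on the fibres of $R$ thus have atoms of mass at most $1/2$, so $\omega$ has entropy at least $\log 2$. By Ruelle's inequality its Lyapunov exponent $\chi$ is positive.

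For such a measure, along almost every backward orbit all the inverse branches are univalent on one disc \cite[Ch.~11]{PU}. Say that $n$ is \emph{$\varrho$-good} for $p$ if the inverse branch sending $R^n(p)$ to $p$ is univalent on the disc $D(R^n(p),\varrho)$. By the ergodic theorem, almost every $p$ is \emph{typical} in the following sense: it is not preperiodic, $\frac1n\log|(R^n)'(p)|\to\chi$, and the lower density of its $\varrho$-good times tends to $1$ as $\varrho\to0$. The same holds for $\tR$.

\step{Step 2: a path in $U$.}
Let $\gamma$ be a Brownian path from the fixed point, stopped at $p\in\partial\Omega_R$. By regularity, with positive probability $p\in D$ and a final arc of $\gamma$ lies in $U$, apart from its endpoint. On this event, $p$ and $h(p)$ are almost surely typical. For $h(p)$, this follows from the Markov property and conformal invariance, because on $h(D)$ the harmonic measure of $h(U)$ is dominated by that of $\Omega_{\tR}$.

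For $\varrho'>0$, let $W_j(\varrho')$ be the set of paths having a final arc that stays within $\varrho'/2$ of the endpoint and contains a point at distance $\ge1/j$ from $J_R$. These sets increase with $j$ and exhaust all paths. The map $\gamma\mapsto R\circ\gamma$ preserves the law of the unparametrized path. By the ergodic theorem, almost surely and for all rational $\varrho'$, the density of $\{n:R^n\circ\gamma\in W_j(\varrho')\}$ tends to $1$ as $j\to\infty$. Fix a path with all these properties.

\step{Step 3: common scales.}
Let $n(s)$ and $m(s)$ be the first times at which $|(R^n)'(p)|$ and $|(\tR^m)'(h(p))|$ reach $e^s$. At these times the derivatives are at most $Ce^s$. Both $n(s)$ and $m(s)$ grow linearly, and each takes a given value on a set of $s$ of bounded length. Hence, for small $\varrho$, both are $\varrho$-good for a set of $s$ of lower density at least $1/2$.

For these $s$, let $\psi$ be the inverse branch sending $R^{n(s)}(p)$ to $p$. By Koebe's theorem there is a fixed rational $\varrho'>0$ such that the maps $\tR^{m(s)}\circ h\circ\psi$ are univalent and uniformly bounded on $D(R^{n(s)}(p),2\varrho')$, with derivatives bounded below. If $j$ is large, we can choose $s_\nu\to\infty$ among these $s$ with $R^{n(s_\nu)}\circ\gamma\in W_j(\varrho')$.

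Pass to a subsequence along which the points $R^{n(s_\nu)}(p)$ tend to some $x$, the points given by $W_j(\varrho')$ tend to some $y$, and the maps converge. Let $D'=D(x,\varrho')$, and let $U'$ be the side containing $y$. For large $\nu$, $U'$ contains a final arc of $R^{n(s_\nu)}\circ\gamma$, so $\psi_\nu(U')$ contains a final arc of $\gamma$. Since Julia sets are completely invariant, (1) and (2) follow. For the same reason, the maps $\phi_\nu$ in the proof of Lemma~\ref{lem:repeat} send $U'$ into itself. The two compositions constructed there give (3).
\end{proof}

\subsection{One series}

For power maps, the first part of the next statement extends Rand\'e's theorem on natural boundaries \cite{Ra}, in order $1$.

\begin{prop}\label{prop:one}
Let $R$ satisfy $(\cR)$, and let $f\in\C((t))$ be a non-algebraic solution of \eqref{eq:main}. If $R$ is superattracting, the restriction of $f$ to any side in any $D$ is differentially transcendental over $\cM(D)$. If $R$ is parabolic, $f$ is differentially transcendental over $\Ct$.
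\end{prop}

\begin{proof}
If $\deg R=1$, a scaling gives $R=t/(1+t)$, and this is the theorem of \cite{BDR}. Let $\deg R\geq2$. We first claim that a differential equation of order $n$ over one of these fields implies one of order at most $n$ over $\C(t)$.

Take a relation $P(f,\dots,f^{(n)})=0$ of least order, and then of least degree. In the superattracting case we minimize over all sides. On a given side, or over $\Ct$, such a $P$ is irreducible and unique up to a scalar, since otherwise a resultant would lower the order. Its coefficients therefore define a holomorphic map $\sigma$ to a projective space.

By \eqref{eq:main}, the $n$-jets of $f$ at $x$ and at $R(x)$ differ by an invertible affine map that is rational in $x$. So an invertible rational matrix $M(x)$ carries relations at $x$ to relations at $R(x)$. In the parabolic case, uniqueness gives $\sigma\circ R=M\sigma$ near $0$. In the superattracting case, apply Lemma~\ref{lem:zoom} with $\tR=R$ and $h=\id$, and carry $P$ to $U'$ by $\psi_1$. Uniqueness gives the same invariance, for an iterate of $R$, near the fixed points of $\phi$ and $\hat\phi$. By Lemma~\ref{lem:graph}, $\sigma$ is algebraic. This proves the claim.

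If the proposition fails, the claim and \cite{DFM} give $f'=\alpha f+\beta$ with $\alpha,\beta\in\C(t)$. If $R$ is superattracting, $f$ then extends from a side to a whole disc. If $R$ is parabolic, differentiating \eqref{eq:main} gives $R'\alpha(R)=\alpha+a'/a$. The multiple poles of $\alpha\,dt$ thus form a finite completely invariant set, which cannot contain $0\in J_R$. So $\alpha$ has at most a simple pole at $0$, and $f$ converges. In both cases we have a relation of order $0$. By the claim $f$ is algebraic, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:parabolic}

\subsection{Proof strategy}

We omit the index $i$ when only one series is involved. Iterating \eqref{eq:main}, we assume that $R'(0)=1$. There is a unique convergent germ
\[
\rho=t+ct^{k+1}+\cdots,\qquad c\neq0,\quad k\geq1,
\]
such that $g\circ\rho=R\circ g$. In this section we write $f,a,b$ for $f(g),a(g),b(g)$, so that
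\begin{equation}\label{eq:local}
f\circ\rho=af+b .
\end{equation}
Put $\Psi=\Psi_R(g)/g'$ and $\partial=\Psi\frac d{dt}$. Composition with $\rho$ is then $e^\partial$, and the hypothesis reads
\begin{equation}\label{eq:unrel}
\Psi_i/\Psi_{i'}\notin\Q\qquad(i\ne i').
\end{equation}
Let $v$ be the order of $a$ at $0$. For $j\in\Z$, set
\[
w_j=\frac1\Psi\Big(\frac{\partial}{e^\partial-1}\log a+2\pi\ii j\Big)\ \in\ \frac v\Psi\log t+\C((t)).
\]
Let $\tau$ and $\ell$ be primitives of $1/\Psi$ and $w_0$ in $\C((t))[\log t]$. Then
\begin{equation}\label{eq:abel}
\tau\circ\rho=\tau+1,\qquad \ell\circ\rho=\ell+\log a .
\end{equation}
So $z_j=\exp(\ell+2\pi\ii j\tau)$ is a formal solution of $z\circ\rho=az$, and $z_j'=w_jz_j$.

Before substituting $g$, the series corresponding to $\Psi$ and $w_j$ solve $y(R)=R'y$ and $R'y(R)=y+a'/a$. Since $\Ct$ is algebraic over $\C(\{g\})$, Proposition~\ref{prop:one} gives:
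\begin{quote}
$(*)$\quad Over $\Ct$, the series $f$ is differentially transcendental. The series $\Psi$, and each $w_j$ if $v=0$, is convergent or differentially transcendental.
\end{quote}

Put $r=1/|t|$. Let $\cA$ be the sheaf, on the circle of directions at $0$, of holomorphic functions with an asymptotic expansion in $\C((t))$. A function is \emph{flat} if its expansion is zero. Let $\cA_l$ be the subsheaf of functions that are locally $O(e^{-\epsilon r^l})$ for some $\epsilon>0$. Let $\cA_{l+}$ consist of those that are $O(e^{-Ar^l})$ for all $A$. The expansions of the global sections of $\cA/\cA_l$ and of $\cA/\cA_{l+}$ form differential fields $\cG_l$ and $\cG_{l+}$, with
\[
\Ct\subset\cG_{l+1}\subset\cG_{l+}\subset\cG_l .
\]

The \emph{axes} of $\rho$ are the $2k$ directions where $ct^k$ is real. An axis is \emph{repelling} if $ct^k>0$ on it. A \emph{petal} is a sector of opening $2\pi/k$ bisected by an axis. It is classical that on each petal, the equations \eqref{eq:abel} have holomorphic solutions with expansions $\tau$ and $\ell$: one subtracts a long truncation and sums along forward or backward orbits. We denote these solutions, and the resulting $z_j$, by the same letters. Thus $\tau$ is a Fatou coordinate. Where two petals overlap, the solutions differ by a flat periodic function of $\tau$, hence by a section of $\cA_k$.

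\begin{prop}\label{prop:wild}
The $f_i$ with $k_i=k$ and $v_i\neq0$ belong to $\cG_{k+}$, and are differentially independent over $\cG_{k+1}$.
\end{prop}

\begin{prop}\label{prop:mild}
The $f_i$ with $k_i=k$ and $v_i=0$ are differentially algebraic over $\cG_k$, and are differentially independent over $\cG_{k+}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Adjoin these groups of series to $\Ct$ by decreasing $k$, taking for each $k$ first the group with $v_i\ne0$. Each group is independent over a field over which all the earlier groups are differentially algebraic. Differential independence is preserved by differentially algebraic extensions of the base, so the whole family is independent.
\end{proof}

In both propositions we argue by contradiction. We take a minimal dependent subfamily, and a relation $P$ of least degree in variables $Y_{i,n}$ standing for $f_i^{(n)}$. By minimality, all the operators
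\begin{equation}\label{eq:L}
L_i=\sum_n\frac{\partial P}{\partial Y_{i,n}}(f)\,\frac{d^n}{dt^n}
\end{equation}
are nonzero.

\subsection{Equations with $v\neq0$. Proof of Proposition~\ref{prop:wild}}

\step{Step 1: analytic solutions.}
Replacing $\rho$ by $\rho^{-1}$ if necessary, which preserves \eqref{eq:unrel}, we assume that $v<0$. Removing the polar part of $f$, we assume that $b/a$ is holomorphic. With $\gamma=-v/(kc)$, we have
\begin{equation}\label{eq:size}
\log|z_j|=-\mathrm{Re}(\gamma t^{-k})\log r+O(r^k),
\end{equation}
and the repelling axes are the directions where $\gamma t^{-k}>0$. Iterating \eqref{eq:local} shows that every bounded solution on an open sector has expansion $f$.

The series
\[
f^+=-\sum_{n\ge0}\frac{b\circ\rho^n}{a\cdot(a\circ\rho)\cdots(a\circ\rho^n)}
\]
is a bounded solution wherever forward orbits stay near $0$. This covers everything except a strip $|\mathrm{Im}\,\tau|\le C$ along each repelling axis.

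Along such an axis, \eqref{eq:local} has a holomorphic solution $f^-$ on a half-plane $\mathrm{Re}\,\tau<-C$. Indeed, after division by $z_0$ this is an additive Cousin problem on $\C/\Z$. Above and below the strip, $(f^+-f^-)/z_0$ is a Fourier series. The part $j\le0$ of the upper series and the part $j>0$ of the lower series converge everywhere, and we absorb them into $f^-$. Then
\begin{equation}\label{eq:jump}
f^+-f^-=\sum_{j>0}\lambda_jz_j\ \text{ above the strip},\qquad
f^+-f^-=\sum_{j\le0}\lambda_jz_j\ \text{ below it}.
\end{equation}
Now $f^-$ is bounded on a small sector around the axis, by \eqref{eq:size} and \eqref{eq:jump} outside the strip and by \eqref{eq:local} inside it. It follows that $f\in\cG_{k+}$. Since $f$ diverges, some $\lambda_j$ is nonzero at some repelling axis.

\step{Step 2: the relation holds approximately.}
Number the series so that $|\gamma_1|$ is minimal. Represent the coefficients of $P$ by functions on sectors, with differences in $\cA_{k+1}$. Substitute $f_i^-$ for $f_i$ in thin sectors around its repelling axes, and $f_i^+$ elsewhere. This gives flat functions $E$ on sectors covering a punctured disc. Their differences are $O(e^{-\gamma' r^k\log r})$, where $\gamma'<|\gamma_1|$ is as close to $|\gamma_1|$ as we wish. Cauchy's formula for $t^{-n}E$ gives, for every $n$,
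\[
|E|\le Cr^{1-n}\Big(C^n+\sup_{\varrho\ge1}\varrho^ne^{-\gamma'\varrho^k\log\varrho}\Big).
\]
Choose $n$ so that the supremum is attained near $\varrho=r$. We find that, on closed sectors containing no repelling axis,
\begin{equation}\label{eq:E}
P(f^+)=O(e^{-\gamma'r^k\log r})\qquad\text{for every }\gamma'<|\gamma_1| .
\end{equation}

\step{Step 3: a Wronskian vanishes.}
Choose a repelling axis $\theta$ of $\rho_1$ with a coefficient $\lambda=\lambda_{1,j_0}\neq0$, and put $z_*=z_{1,j_0}$. Let $I$ be the set of $i$ for which $\theta$ is a repelling axis. For $i\in I$, the ratio $\gamma_i/\gamma_1$ is real and at least $1$. Let $V$ be a narrow closed sector around $\theta$, containing no other repelling axis of any $\rho_i$.

On $V$, substitute $f_i^-$ for $i\in I$ and $f_i^+$ for $i\notin I$, both in $P$ and in the $L_i$. Let $E_0$ be the resulting value of $P$, and put $y_{i,j}=L_i(z_{i,j})$. Apply Taylor's formula to $P(f^+)-E_0$, using \eqref{eq:size}, \eqref{eq:jump} and \eqref{eq:E}. If $N$ is large enough, then near the two edges of $V$,
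\[
E_0=-\sum_{i\in I}\sum_j\lambda_{i,j}\,y_{i,j}+O(z_*e^{-r^k}).
\]
Here $0<j\le N$ on one edge, and $-N\le j\le0$ on the other.

Let $W$ be the Wronskian of all the $y_{i,j}$ with $i\in I$ and $|j|\le N$, divided by $\prod z_{i,j}$. It has an asymptotic expansion $\widehat W\in\C((t))[\log t]$. Let $H$ be the same expression with $y_{1,j_0}$ replaced by $E_0$. Then $H$ is exponentially small on one edge, and $H+\lambda W$ is exponentially small on the other. Inside $V$, both are bounded by $e^{Cr^k\log r}$. By the Phragm\'en--Lindel\"of principle, $H(H+\lambda W)$ is flat on $V$.

If $\widehat W\ne0$, then $\varphi=H/(\lambda W)$ satisfies $\varphi(\varphi+1)\to0$ in $V$. But $\varphi$ tends to $0$ on one edge and to $-1$ on the other, which contradicts connectedness. So $\widehat W=0$.

\step{Step 4: conclusion.}
View the $z_{i,j}$ in a Picard--Vessiot extension of $F=\C((t))(\log t)$. The quotient $L_i(z_{i,j})/z_{i,j}$ is a polynomial in $\log t$ whose degree is exactly the order of $L_i$, so it is nonzero. Since $\widehat W=0$, the $z_{i,j}$ are linearly dependent over $F$. Their logarithmic derivatives lie in $F$, so two of them have their ratio in $F$.

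Expand the logarithmic derivative of an element of $F$ in decreasing powers of $\log t$. It has no positive power, and its constant term has at most a simple pole. Apply this to $w_{i,j}-w_{i',j'}$. We first get $v_i/\Psi_i=v_{i'}/\Psi_{i'}$, so $i=i'$ by \eqref{eq:unrel}. Then $(j-j')/\Psi_i$ has at most a simple pole, so $j=j'$. This is a contradiction.\qed

\subsection{Equations with $v=0$. Proof of Proposition~\ref{prop:mild}}

Now $z_j=e^{q_j}t^{\mu_j}u_j$, where $u_j$ is a unit of $\C[[t]]$ and $q_j\in t^{-1}\C[t^{-1}]$ has degree at most $k$. The coefficient of $t^{-k}$ in $q_j$ is $-\zeta_j/(kc)$, where $\zeta_j=\log a(0)+2\pi\ii j$.

For a direction $\theta$ and $1\le l\le k$, let $I_l$ be the closed arc of length $\pi/l$ centred at $\theta$. Let $I_0$ be the whole circle. A series $x$ is \emph{$\theta$-summable} if there are sections with expansion $x$,
\[
\varphi_l\in H^0(I_l,\cA/\cA_{l+1})\quad(0\le l<k),\qquad\varphi_k\in H^0(I_k,\cA/\cA_{k+}),
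\]
each of which lifts the restriction of the previous one.

These sections are unique. For $\varphi_0$ this follows from Cauchy's formula, as in Step~2 above. For $0<l<k$ it is the relative Watson lemma $H^0(I_l,\cA_l/\cA_{l+1})=0$ of \cite{MR}. For $l=k$, let $E\in H^0(I_k,\cA_k/\cA_{k+})$. Put $s=(e^{-\ii\theta}t)^{-k}$, and take $\zeta$ of large modulus and small argument. The differences of $e^{\zeta s}E$ decay, so subtracting bounded Cauchy integrals turns it into a holomorphic function of exponential type in $s$. This function is bounded on the rays $\arg(\zeta s)=\pm(\pi/2-\eta)$ for small $\eta$, hence between them. As $\zeta$ varies, we get $E=0$.

So $\Sigma_\theta x=\varphi_k$ is a morphism of differential rings. The elements of $\cG_{k+}$ are summable in every direction. If $\varphi_k$ is represented by a function on $I_k$, that function is unique by Watson's lemma, and we also denote it by $\Sigma_\theta x$.

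\begin{lemma}\label{lem:sum}
For all but countably many $\theta$, the series $\Psi$, $u_j^{\pm1}$ and $f$ are $\theta$-summable, their sums are functions, and $\Sigma_\theta f$ solves \eqref{eq:local}. Moreover, $f$ is differentially algebraic over $\cG_k$.
\end{lemma}

\begin{proof}
Except for finitely many $\theta$, the arc $I_k$ lies in a petal. The solutions of \eqref{eq:abel} on petals then give the statement for $\Psi$ and $u_j^{\pm1}$. They also show that $w_j\in\cG_k$.

\step{Local solutions.}
In the coordinate $\tau$, the arc $I_k$ corresponds to a half-plane whose boundary has a direction $e^{\ii\phi}$, with $0<\phi<\pi$. Choose $j$ with $|\mathrm{Re}(\zeta_je^{\ii\phi})|\le\pi\sin\phi$. If one of the $\zeta_n$ is zero, this forces $\zeta_j=0$. Define
\[
\mathcal I G(\tau)=\frac1{2\pi\ii}\int_{-1/2+e^{\ii\phi}\R}\frac{\pi^2}{\sin^2\pi s}\,G(\tau+s)\,ds .
\]
The integral converges whenever $z_jG$ has polynomial growth. Turning the line slightly extends it to a neighbourhood of $I_k$. If $z_jG=O(t^N)$, then $z_j\mathcal IG=O(t^N)$. The residue theorem gives
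\[
\mathcal I\big(G(\cdot+1)-G\big)=\frac{dG}{d\tau},\qquad\text{and hence}\qquad\int_\tau^{\tau+1}\mathcal IG=G(\tau).
\]
Take $G=b/(az_j)$. By the second identity, every solution of
\begin{equation}\label{eq:ode}
y'-w_jy=\tau'z_j\,\mathcal IG
\end{equation}
solves \eqref{eq:local}. The first identity, applied to truncations of $f$ divided by $z_j$, shows that the right side has expansion $f'-w_jf$. By the asymptotic existence theorem for linear differential equations, \eqref{eq:ode} has a solution with expansion $f$ near each direction of $I_k$. Varying $\theta$, we obtain such solutions of \eqref{eq:local} near every direction.

\step{Gluing.}
Two local solutions differ by a flat series $\sum\lambda_nz_n$ on an open arc. The integral formula for Fourier coefficients shows that each term is flat. So each term has $\zeta_n=0$ or lies in $\cA_k$. Moreover the sum is finite or is dominated by its first terms. Local solutions therefore agree modulo $\cA_k$ and flat multiples of $z_j$. In particular $f'-w_jf\in\cG_k$.

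Let $l=\deg q_j$. If $l=0$, then $z_j$ is nowhere flat, and the local solutions of \eqref{eq:ode} glue. If $l\ge1$, the local solutions agree modulo $\cA_l$, which defines $\varphi_0,\dots,\varphi_{l-1}$. The function $z_j$ is flat on a union of open arcs of length $\pi/l$. Exclude the $\theta$ for which $I_l$ is the closure of one of them. Then each of these arcs that meets $I_l$ contains an endpoint of $I_l$. So we can correct the local solutions by flat multiples of $z_j$ until their differences on $I_l$ contain no multiple of $z_j$ (if $l=k$, we use only solutions of \eqref{eq:ode}). This defines $\varphi_l,\dots,\varphi_{k-1}$, and the corrected solutions of \eqref{eq:ode} glue to a function on $I_k$.
\end{proof}

Let $\cB_0$ be the differential ring generated over $\cG_{k+}$ by all the $f_i$, $\Psi_i$ and $u_{i,j}^{\pm1}$. Let $\cB$ be the ring of finite formal sums $\sum x_{q,\mu}e^qt^\mu$, where $x_{q,\mu}\in\cB_0$, $\mu\in\C$, and $q$ lies in the group generated by the $q_{i,j}$. It is graded by $q$. Let $Z_i\subset\cB$ be the $\C$-span of the $z_{i,j}$.

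\begin{lemma}\label{lem:alien}
There is a Lie algebra $\fg$ of derivations of $\cB$, spanned by homogeneous ones, such that:
\begin{enumerate}
\item each $\Delta\in\fg$ commutes with $\frac d{dt}$, kills $\cG_{k+}$, and maps $f_i$ and $Z_i$ into $Z_i$;
\item a differential polynomial over $\Ct$ in $f_i$, $\Psi_i^{\pm1}$ and the $w_{i,j}$ is convergent if $\fg$ kills it.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two directions allowed by Lemma~\ref{lem:sum} for all $i$, less than $\pi/k$ apart. Extend their summation maps $\Sigma_1,\Sigma_2$ to $\cB$, using one branch of $\log t$. Choose a direction $\theta$ between them along which the leading term of no nonzero $q$ is purely imaginary, and which is not an axis. The \emph{weight} of $q$ is the limit of $-r^{-k}\mathrm{Re}\,q$ along $\theta$. Let $\widehat\cB$ be the ring of formal sums of homogeneous elements whose weights tend to $+\infty$.

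Near $\theta$, the functions $\Sigma_2f_i-\Sigma_1f_i$ and $\Sigma_2z_{i,j}-\Sigma_1z_{i,j}$ solve the homogeneous equation. They are therefore convergent series in the $\Sigma_1z_{i,n}$. By flatness, the second series involves only weights greater than that of $z_{i,j}$. The first involves only positive weights, apart from a possible term with $\zeta_{i,n}=0$.

It follows that for each $x\in\cB$ there is $\St(x)\in\widehat\cB$ whose truncations, summed by $\Sigma_1$, approximate $\Sigma_2x$ along $\theta$ to within $O(e^{-Ar^k})$ for any $A$. This element is unique, because distinct $e^q$ have distinct growth along $\theta$, and a function with a nonzero expansion $\sum_\mu x_\mu t^\mu$ is not flat. Thus $\St$ is a morphism of differential rings. It fixes $\cG_{k+}$ and the $e^qt^\mu$, and it extends to $\widehat\cB$.

The weight-preserving part of $\St$ fixes $\Psi_i$ and $u_{i,j}$, and translates $f_i$ by an element of $Z_i$. It is therefore locally unipotent. The rest of $\St$ raises weights by at least a fixed positive amount. Hence $(\St-1)^nx\to0$ for all $x$, and $\log\St$ is a derivation. Its homogeneous components are derivations of $\cB$ satisfying (1). Let $\fg$ be generated by these components, for all pairs of directions.

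If $x$ is as in (2) and $\fg x=0$, then $\St(x)=x$ for every pair. For such an $x$ all the sums involved are functions, and the expansion above converges to $\Sigma_2x$. So $\Sigma_1x=\Sigma_2x$. The sums of $x$ thus glue to a meromorphic germ.
\end{proof}

\begin{lemma}\label{lem:infinite}
For each $i$, the space $\fg f_i$ contains infinitely many of the $z_{i,j}$.
\end{lemma}

\begin{proof}
Omit $i$. By homogeneity, $\fg f$ is spanned by the $z_j$ with $j$ in some set $J$. Suppose that $J$ is finite. It suffices to prove that $w_j$ converges for every $j\in J$. Indeed, the monic differential operator $L$ whose kernel is spanned by these $z_j$ then has convergent coefficients. So $\fg$ kills $L(f)$, which is therefore convergent, contrary to $(*)$.

Fix $j\in J$, and write $z_j=\Delta_0f$ with $\Delta_0$ homogeneous. For homogeneous $\Delta$ of degree outside a finite set, both $\Delta f$ and $[\Delta,\Delta_0]f$ vanish. Hence
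\begin{equation}\label{eq:kill}
\Delta z_j=0\quad\text{for all homogeneous $\Delta$ outside finitely many degrees.}
\end{equation}
Put $\xi=z_1/z_0$. By Lemma~\ref{lem:alien}(1), a homogeneous $\Delta$ acts by
\[
\Delta\xi=\alpha\,\xi^{n+1},\qquad\Delta z_l=(\alpha l+\beta)z_{l+n}\quad(l\in\Z),
\]
with $\alpha,\beta\in\C$. If the action is nonzero, $\Delta$ has degree $n(q_1-q_0)$.

Suppose that $\Psi$ converges. Then $\Delta(\Psi w_j)\in\C\xi^n$, and by \eqref{eq:kill} it is nonzero for only finitely many $n$. The product of the corresponding operators $\partial-2\pi\ii n$ maps $\Psi w_j$ to a series killed by $\fg$, hence convergent. By $(*)$, $w_j$ converges.

Suppose that $\Psi$ diverges. Then $\alpha\neq0$ occurs for infinitely many $n$. Otherwise $\fg$ would act on $\xi$ through a finite-dimensional graded algebra of vector fields $\xi^{n+1}\frac d{d\xi}$. Two such fields with $0<|n|<|n'|$ generate an infinite-dimensional algebra, so only $0$ and $\pm n_0$ would occur, for some $n_0\geq1$. Then $\fg$ would kill the Schwarzian derivative of $\xi^{n_0}$, which is
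\[
-\frac{\Psi''}{\Psi}+\frac{\Psi'^2+4\pi^2n_0^2}{2\Psi^2}.
\]
This series would converge, contrary to $(*)$.

Now let $\Delta_1$ be homogeneous, and take $\Delta$ with $\alpha\ne0$ and $|n|$ large. By \eqref{eq:kill}, both $\Delta$ and $[\Delta,\Delta_1]$ kill $z_j$, so $\Delta\Delta_1z_j=0$. The kernel of $\Delta$ on $Z$ is $\C z_j$, so $\Delta_1z_j\in\C z_j$ and $\Delta_1w_j=0$. Hence $w_j$ converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mild}]
The first assertion is in Lemma~\ref{lem:sum}. Suppose that $P$ is a relation over $\cG_{k+}$, chosen as for \eqref{eq:L}. Then $\sum_iL_i(\Delta f_i)=0$ for all $\Delta\in\fg$. By Lemma~\ref{lem:infinite}, for infinitely many $j$ there is a homogeneous $\Delta$ with $\Delta f_1=z_{1,j}$. We may assume that $I=\{i:\Delta f_i\ne0\}$ does not depend on $j$.

For $i\in I$, the element $\Delta f_i$ is a multiple of some $z_{i,j_i}$ with $q_{i,j_i}=q_{1,j}$. Comparing the coefficients of $t^{-k}$ shows that $j_i$ is an affine function of $j$, with slope $s_i=c_i/c_1$. This slope is rational, because $j$ and $j_i$ are integers.

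The $L_i(z_{i,j_i})$, $i\in I$, are linearly dependent over $\C$, so their Wronskian vanishes. Divided by $\prod z_{i,j_i}$, this Wronskian is a polynomial in $j$ over $\C((t))$. Its leading coefficient is a nonzero multiple of the Vandermonde determinant of the $s_i/\Psi_i$, which is nonzero by \eqref{eq:unrel}. So it cannot vanish for infinitely many $j$.
\end{proof}

\section{Main result (and the superattracting case)}\label{sec:main}

\subsection{Basins with a common side}

\begin{prop}\label{prop:side}
Under the assumptions of Lemma~\ref{lem:zoom}, either $(\id,h)$ is special, or $J_R$ is a circle or an arc of a circle.
\end{prop}

\begin{proof}
If infinitely many $h_\nu$ coincide, Lemma~\ref{lem:repeat} applies. So assume that they are distinct. The maps $\sigma_\nu=h_{\nu+1}^{-1}\circ h_\nu$ differ from the identity, and tend to it on compact subsets of $D'$. Put $U''=\phi(U')$. For large $\nu$, the connected set $h_\nu(U'')$ lies in $h_{\nu+1}(D')\setminus J_{\tR}$ and meets $h_{\nu+1}(U')$, so it lies in $h_{\nu+1}(U')$. The same holds with $\nu$ and $\nu+1$ exchanged. Thus
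\begin{equation}\label{eq:fatou}
\sigma_\nu^{\pm1}(U'')\cap J_R=\emptyset .
\end{equation}
On $D'$ use the Koenigs coordinate, in which $\phi(z)=z/\lambda$. Its inverse extends to a meromorphic function $\chi$ on $\C$. Let $V$ be the component of $\C\setminus\chi^{-1}(J_R)$ containing $U'$. Then $\lambda V=V$ and $0\in\partial V$. Every compact subset of $V$ lies in $\lambda^nU''$ for large $n$.

We may assume that $\sigma_\nu(0)\ne0$. Indeed, if $\sigma_\nu(0)=0$, then $\sigma_\nu$ moves some point $\phi^j\hat\phi(0)$ with $j\ge1$, and we conjugate $\sigma_\nu$ by $\phi^j\hat\phi$. This preserves \eqref{eq:fatou}. It also preserves convergence to the identity, because $\lambda^j\sigma_\nu(z/\lambda^{j})\to z$ uniformly in $j$.

Along a subsequence, choose $n_\nu\to\infty$ with $\lambda^{n_\nu}\sigma_\nu(0)\to s\ne0$. Then $\lambda^{n_\nu}\sigma_\nu^{\pm1}(z/\lambda^{n_\nu})\to z\pm s$. By \eqref{eq:fatou} and Hurwitz's theorem, $V\pm s$ avoids $\chi^{-1}(J_R)$, and so does $V\pm s/\lambda^n$. For large $n$ the latter set meets $V$, so it is contained in $V$. The closed group of translations preserving $V$ is therefore not discrete, and contains a line. As $\lambda V=V$, we may assume that $V$ is the upper half-plane and $\lambda>1$.

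Near $0$, the map $\hat\phi$ sends $V$ into $V$ and preserves the Julia set, so it is real. For large $n$, the maps $\phi^{n+1}\hat\phi$ and $\phi^n\hat\phi\phi$ are then real contractions of a small disc around $0$, with distinct fixed points. They commute with the reflection $\iota:\chi(z)\mapsto\chi(\bar z)$. Apply Lemma~\ref{lem:graph} to the holomorphic map $\bar\iota$, to an iterate of $R$, and to the complex conjugate of that iterate. By Lemma~\ref{lem:special}, $\iota$ preserves $J_R$. So $J_R$ is an analytic arc near $\chi(0)$, and Fatou's theorem applies.
\end{proof}

\subsection{Blaschke products}

In this subsection the $R_i$ are superattracting finite Blaschke products, and the $f_i$ are as in Theorem~\ref{thm:A}. On the unit circle, $R_i$ preserves length measure and $|R_i'|\ge2$. All inverse branches of its iterates are univalent on discs of a fixed radius centred on the circle.

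A \emph{configuration} is a tuple $h=(h_1,\dots,h_m)$ of univalent functions on a disc $D$ centred on $\R$, which map $D\cap\R$ into the unit circle and the upper half of $D$ into the unit disc. We call it \emph{free} if the following holds for all $i\neq j$:
\begin{itemize}
\item if $R_i$ and $R_j$ are monomials of multiplicatively dependent degrees, then $|h_i'/h_j'|$ is not a rational constant on $D\cap\R$;
\item otherwise, $(h_i,h_j)$ is not special.
\end{itemize}
By Lemma~\ref{lem:special}, the pair is not special in the first case either. A \emph{relation for $h$} is a nonzero polynomial over $\cM(D)$, in variables $Y_{i,n}$, which vanishes at $Y_{i,n}=f_i^{(n)}\circ h_i$ on the upper half of $D$.

\begin{prop}\label{prop:circle}
A free configuration has no relation.
\end{prop}

We magnify configurations as follows. Fix a compact interval $I\subset D\cap\R$ and a small $\epsilon>0$. For $p\in I$ and a large integer $s\geq s_0$, let $n_i=n_i(p,s)$ be the largest $n$ with $|(R_i^n\circ h_i)'(p)|\le\epsilon e^s$. Put
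\[
h_i^{p,s}(z)=R_i^{n_i}\big(h_i(p+e^{-s}z)\big).
\]
By Koebe's theorem, the closure $\mathcal Z$ of the set of all $h^{p,s}$ is a compact set of configurations on $|z|<10$. Each $n_i$ increases by at most $2$ when $s$ increases by $1$.

\begin{lemma}\label{lem:avoid}
If $h$ is free, there is a compact set $\mathcal K\subset\mathcal Z$ of free configurations such that, for every $s\geq s_0$, the set $\{p\in I:h^{p,s}\in\mathcal K\}$ has length at least $\frac34|I|$.
\end{lemma}

\begin{proof}
It suffices to treat one pair of indices, say $1$ and $2$, with an arbitrarily small exceptional set. For monomials of independent degrees there is nothing to prove. For monomials of dependent degrees, keep $p$ in a compact set of almost full length on which $|h_1'/h_2'|$ is irrational. The same ratio for $h^{p,s}$ at $0$ differs from this by one of finitely many rational factors, so it remains irrational in the limit.

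Suppose now that $R_2$ is not a monomial. If $(u_1,u_2)$ and $(\tilde u_1,\tilde u_2)$ are nearby special pairs, then $\tilde u_2\tilde u_1^{-1}u_1u_2^{-1}$ is near the identity, and it preserves $\mu_{R_2}$ up to a factor. By Levin's theorem it is the identity, and this holds uniformly on compact families. The special pairs in $\mathcal Z$ thus lie on finitely many preperiodic curves. Let $Q=0$ be an equation of their union. The continuous function
\[
d(u)=\max_{|z|\le1}|Q(u_1,u_2)|
\]
on $\mathcal Z$ vanishes exactly at the special pairs. It has two properties.

(i) For every $c_0>0$ there is $c_1>0$ such that $d(h^{p,s})\ge c_0$ implies $d(h^{p,s+1})\ge c_1$. This follows from compactness and Lemma~\ref{lem:special}.

(ii) If $c_0$ is small and $d(h^{p,l})<c_0$ for $s_1\le l\le s$, then $|Q(h^{p,s_1}(0))|\le Ce^{s_1-s}$. Indeed, for each such $l$ there is a special pair $(h_1^{p,l},w^l)$ on $Q=0$ with $w^l$ near $h_2^{p,l}$. By the uniqueness just proved, $w^{l+1}(z)=R_2^{n_2(p,l+1)-n_2(p,l)}(w^l(z/e))$. So the orbits of $w^{s_1}(0)$ and $h_2^{p,s_1}(0)$ stay close while their distance is multiplied by about $e^{s-s_1}$.

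Fix $c_0$ as in (ii), and smaller than $\inf_pd(h^{p,s_0})$, which is positive. Suppose that $d(h^{p,s})<c$, with $c<c_0$. Let $s_1$ be least such that $d(h^{p,l})<c_0$ for $s_1\le l\le s$. By (i), $d(h^{p,s_1})\ge c_1$, and $s-s_1\ge L(c)$, where $L(c)\to\infty$ as $c\to0$.

For given $s_1$, cut $I$ into intervals of length $e^{-s_1}$. On each of them, $(n_1,n_2)$ takes a bounded number of values. Apply Cartan's estimate to the corresponding functions $Q(h^{p,s_1})$. With (ii), it shows that the $p$ with this value of $s_1$ have total length at most $Ce^{-(s-s_1)/C}$. The sum over $s-s_1\ge L(c)$ tends to $0$ with $c$.
\end{proof}

We write $D_s=D(p,e^{-s})$ and $\log^-x=\max(0,-\log x)$.

\begin{lemma}\label{lem:double}
Let $T\geq2s_0$. For each $p\in I$, let $X_s$ be holomorphic vector functions on $D_s$, for $s_0\le s\le T$, depending measurably on $p$. Suppose that
\[
|X_{s_0}|\le C,\qquad|X_{s+1}|\le C|X_s|\ \text{ on }D_{s+1},\qquad\int_I\log^-|X_T(p)|\,dp\le CT .
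\]
Then there is $C'$, depending only on $C$ and $I$, such that for $99\%$ of the pairs $(p,s)$ with $s<T$,
\begin{equation}\label{eq:double}
0<\sup_{D_s}|X_s|\le C'\sup_{D_{s+1}}|X_s| .
\end{equation}
\end{lemma}

\begin{proof}
The logarithm of the ratio of the two suprema is nonnegative. By telescoping, its sum over $s$ is at most $T\log C+\log^-|X_T(p)|$. Integrate over $p$ and apply Markov's inequality.
\end{proof}

Functions satisfying \eqref{eq:double}, once rescaled to the unit disc and normalized, form a normal family with nonzero limits.

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
\emph{Step 1: minimal relations.}
Take a counterexample with $m$ minimal. Then $m\ge2$ by Proposition~\ref{prop:one}. Among all relations for all free configurations, minimize the order $N_1$ in $f_1$, then the orders $N_2,\dots,N_m$ in turn, and finally the degree.

A minimal relation $P$ is irreducible. It divides every relation for the same configuration that has order at most $N_1$ in $f_1$. Otherwise a resultant with respect to $Y_{1,N_1}$ would lower $N_1$ or $m$. In particular, $P$ is unique up to a scalar.

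View $P$ as a holomorphic function on $D$, with values in a fixed finite-dimensional space of polynomials. As in Proposition~\ref{prop:one}, there are polynomial matrices $M_i$, with $\det M_i\not\equiv0$, such that $M_i(h_i)P$ is a relation when $h_i$ is replaced by $R_i\circ h_i$. Applying this $n_i(p,s)$ times for each $i$ gives a function $P_s$ on $D_s$, which rescales to a relation for $h^{p,s}$.

Lemma~\ref{lem:double} applies to the $P_s$. The upper bounds are clear. For the lower bound, $|M_iX|\ge|\det M_i|\,|X|/C$ on the unit circle, and invariance of length gives
\[
\int_I\log^-\big|\det M_i(R_i^n(h_i(p)))\big|\,dp\le C\qquad\text{for all }n .
\]

\step{Step 2: two nearby configurations.}
By Lemmas~\ref{lem:avoid} and~\ref{lem:double}, there is a set of $p$ of positive length for which, for infinitely many $s$, we have $h^{p,s}\in\mathcal K$ and $P_s$ satisfies \eqref{eq:double}. Choose such a $p$ with $h_1(p)$ not preperiodic. Along a subsequence, the $h^{p,s}$ and their relations converge to a free configuration and a minimal relation for it. We now denote these limits by $h$ and $P$.

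Reparametrize the terms of the sequence so that their first component is $h_1$. On $|z|<1/2$ we obtain configurations $h^\nu\to h$, with $h^\nu_1=h_1$, and relations $P^\nu\to P$. If $h^\nu=h$ infinitely often, Lemma~\ref{lem:repeat} shows that the first two components of the original configuration form a special pair. So we may assume that $h^\nu\neq h$ for all $\nu$.

\step{Step 3: magnifying the difference.}
Take $I=[-\frac1{10},\frac1{10}]$, and put
\[
\eta=\max_{|z|\le1/5}|h^\nu-h|,\qquad T=\big\lfloor\tfrac12\log(1/\eta)\big\rfloor .
\]
By Cartan's estimate, $\int_I\log^-|h^\nu-h|\le CT$. For $s\le T$, magnify both $h$ and $h^\nu$ using the integers $n_i(p,s)$ of $h$. This gives relations $P_s$ and $P^\nu_s$ on $D_s$, and a difference
\[
\delta_s=\big(R_i^{n_i}\circ h^\nu_i-R_i^{n_i}\circ h_i\big)_i .
\]
By Koebe's theorem, $|\delta_s|$ is comparable to $e^s|h^\nu-h|\le\sqrt\eta$ on $D_s$.

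Lemma~\ref{lem:double} applies, with constants independent of $\nu$, to $P_s$, to $P_s^\nu$ and to
\[
X_s=\big(P_s\wedge P^\nu_s,\ \delta_s\otimes P_s\otimes P^\nu_s\big).
\]
Indeed, the matrices used to pass from $s$ to $s+1$ for $h$ and for $h^\nu$ differ by $O(|\delta_s|)$, which gives $|X_{s+1}|\le C|X_s|$. The second component of $X_T$ gives the lower bound. For each large $\nu$, choose $(p,s)$ with $h^{p,s}\in\mathcal K$ such that all three functions satisfy \eqref{eq:double}. Here $\mathcal K$ is the set that Lemma~\ref{lem:avoid} attaches to the present $h$.

\step{Step 4: differentiating the relation.}
Rescale to the unit disc and pass to a subsequence. Both magnified configurations tend to the same free configuration $u$. Both relations tend to minimal relations for $u$, which are proportional by Step~1. Choose a monomial that occurs in these limits, and divide each relation by its coefficient on that monomial. We get relations $Q_\nu$ and $\widetilde Q_\nu$ with a common limit $Q$.

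The vector $(\widetilde Q_\nu-Q_\nu,\delta_s)$ consists of some of the coordinates of $X_s$, divided by the product of the two chosen coefficients. Away from the zeros of the limiting coefficients, it dominates all the other coordinates so divided. After multiplication by suitable constants, it therefore converges off a discrete set to a \emph{nonzero} vector $(\dot Q,\dot u)$, which is meromorphic on the whole unit disc. We have $\dot u_1=0$, and the chosen monomial does not occur in $\dot Q$.

Subtract the two relations, multiply by the same constants, and pass to the limit. We find that
\[
\dot Q+\sum_{i\ge2}\dot u_i\sum_nY_{i,n+1}\frac{\partial Q}{\partial Y_{i,n}}
\]
vanishes at $Y_{i,n}=f_i^{(n)}\circ u_i$. By Step~1 it is divisible by $Q$. So is its coefficient on $Y_{i,N_i+1}$, namely $\dot u_i\,\partial Q/\partial Y_{i,N_i}$. Comparing degrees gives $\dot u_i=0$ for all $i$. Then $\dot Q$ is a scalar multiple of $Q$ in which the chosen monomial does not occur, so $\dot Q=0$. This contradicts $(\dot Q,\dot u)\ne0$.
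\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:A}}

If $R_i$ is superattracting, then $f_i(g_i)\in\Ct$. By Theorem~\ref{thm:B}, we may therefore assume that all the $R_i$ are superattracting. Suppose that the $f_i(g_i)$ are dependent over $\cM(\C)$, and that no proper subfamily is.

Let $X$ be a compact Riemann surface on which $t$ and the $g_i$ are meromorphic. Let $U_0$ be the component of $\bigcap_ig_i^{-1}(\Omega_{R_i})$ that contains the point where the $g_i$ are expanded. The relation extends to $U_0$, away from the poles of $t$. The boundary of $U_0$ is nonempty, and it has no isolated points because Julia sets are perfect.

Discard the finitely many poles and critical points of $t$ and the $g_i$. Among the remaining points $p\in\partial U_0$, choose one for which the nonempty set
\[
I=\{i:g_i(p)\in J_{R_i}\}
\]
is minimal. Let $D$ be a small disc around $p$, and let $U$ be a component of $U_0\cap D$.

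For $i\notin I$, the function $f_i(g_i)$ is meromorphic on $D$. For $i\in I$, minimality of $I$ gives $g_i(\partial U_0\cap D)\subset J_{R_i}$, so $g_i(U)$ is a side of $\Omega_{R_i}$ in $g_i(D)$. Since the functions with $i\notin I$ are independent, the relation remains nontrivial when they are regarded as coefficients. So the $f_i(g_i)$ with $i\in I$ are dependent on $U$ over $\cM(D)$.

By Proposition~\ref{prop:one}, $I$ has at least two elements. No pair $(g_i,g_j)$ is special, since condition (a) fails. By Proposition~\ref{prop:side}, each $J_{R_i}$ with $i\in I$ is therefore a circle or an arc. There is then a rational function $\pi_i$ of degree $1$ or $2$, with $\pi_i(0)=0$, that maps the unit disc conformally onto $\Omega_{R_i}$. The map $B_i=\pi_i^{-1}\circ R_i\circ\pi_i$ is a superattracting Blaschke product of degree $\deg R_i$. The series $f_i\circ\pi_i$ is a non-algebraic solution of an equation \eqref{eq:main} for $B_i$.

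Near a general point of $\partial U\cap D$, straighten the boundary and put $h_i=\pi_i^{-1}\circ g_i$. The $h_i$, $i\in I$, form a configuration with a relation. This configuration is free. Indeed, if $(h_i,h_j)$ were special, so would be $(g_i,g_j)$. If $B_i$ and $B_j$ were monomials of dependent degrees with $|h_i'/h_j'|$ a rational constant, then $h_i^p=c\,h_j^q$ for some $p,q\geq1$ and $|c|=1$, and analytic continuation in $U_0$ would give condition (b).

This contradicts Proposition~\ref{prop:circle} and proves Theorem~\ref{thm:A}.\qed

\begin{thebibliography}{ADHW}
\small
\bibitem[AB]{AB} B.~Adamczewski and J.~P.~Bell, A problem about Mahler functions, \emph{Ann. Sc. Norm. Super. Pisa} 17 (2017).
\bibitem[ADH]{ADH} B.~Adamczewski, T.~Dreyfus and C.~Hardouin, Hypertranscendence and linear difference equations, \emph{J. Amer. Math. Soc.} 34 (2021).
\bibitem[ADHW]{ADHW} B.~Adamczewski, T.~Dreyfus, C.~Hardouin and M.~Wibmer, Algebraic independence and linear difference equations, arXiv:2010.09266.
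\bibitem[AF]{AF} B.~Adamczewski and C.~Faverjon, Mahler's method in several variables and finite automata, arXiv:2012.08283.
\bibitem[BDR]{BDR} A.~Bostan, L.~Di Vizio and K.~Raschel, Differential transcendence of Bell numbers and relatives: a Galois theoretic approach, \emph{Amer. J. Math.}
\bibitem[BF]{BF} B.~L.~J.~Braaksma and B.~F.~Faber, Multisummability for some classes of difference equations, \emph{Ann. Inst. Fourier} 46 (1996).
\bibitem[BQ]{BQ} Y.~Benoist and J.-F.~Quint, Mesures stationnaires et ferm\'es invariants des espaces homog\`enes, \emph{Ann. of Math.} 174 (2011).
\bibitem[DFG]{DFG} R.~Dujardin, C.~Favre and T.~Gauthier, When do two rational functions have locally biholomorphic Julia sets?, arXiv:2201.04116.
\bibitem[DFM]{DFM} L.~Di Vizio, G.~Fernandes and M.~Mishna, Inhomogeneous order 1 iterative functional equations with applications to combinatorics, arXiv:2309.07680.
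\bibitem[DM]{DM} S.~G.~Dani and G.~A.~Margulis, Limit distributions of orbits of unipotent flows and values of quadratic forms, \emph{Adv. Soviet Math.} 16 (1993).
\bibitem[\'Ec]{Ec} J.~\'Ecalle, \emph{Les fonctions r\'esurgentes} I, II, Publ. Math. Orsay, 1981.
\bibitem[Er]{Er} A.~Eremenko, Some functional equations connected with the iteration of rational functions, \emph{Algebra i Analiz} 1 (1989).
\bibitem[EvS]{EvS} A.~Eremenko and S.~van Strien, Rational maps with real multipliers, \emph{Trans. Amer. Math. Soc.} 363 (2011), 6453--6463.
\bibitem[In]{In} H.~Inou, Extending local analytic conjugacies, \emph{Trans. Amer. Math. Soc.} 363 (2011), 331--343.
\bibitem[JX]{JX} Z.~Ji and J.~Xie, Local rigidity of Julia sets, arXiv:2302.02562.
\bibitem[Le90]{Le} G.~M.~Levin, Symmetries on Julia sets, \emph{Math. Notes} 48 (1990).
\bibitem[Le96]{BLe} B.~Ya.~Levin, \emph{Lectures on entire functions}, Amer. Math. Soc., 1996.
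\bibitem[MNS]{MNS} A.~Medvedev, K.~D.~Nguyen and T.~Scanlon, Skew-invariant curves and the algebraic independence of Mahler functions, arXiv:2203.05083.
\bibitem[MR]{MR} B.~Malgrange and J.-P.~Ramis, Fonctions multisommables, \emph{Ann. Inst. Fourier} 42 (1992).
\bibitem[PU]{PU} F.~Przytycki and M.~Urba\'nski, \emph{Conformal fractals: ergodic theory methods}, Cambridge Univ. Press, 2010.
\bibitem[Ra]{Ra} B.~Rand\'e, \emph{\'Equations fonctionnelles de Mahler et applications aux suites $p$-r\'eguli\`eres}, thesis, Bordeaux, 1992.
\bibitem[SS]{SS} R.~Sch\"afke and M.~F.~Singer, Consistent systems of linear differential and difference equations, \emph{J. Eur. Math. Soc.} 21 (2019).
\end{thebibliography}

\end{document}
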